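\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mg}{\mathrm{m}_G}
\newcommand{\T}{\mathbb{T}}
\newcommand{\umu}{\underline{\mu}}

\title[Uniform ergodicity and the maximum principle]{Uniform ergodicity of probability measures and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{uniformly ergodic measure, convolution operator, spread-out measure, spectrum, maximum principle}
\subjclass[2020]{Primary 43A05; Secondary 47A10, 47A35}

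\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure on a locally compact group $G$, and let $\lambda_1^0(\mu)$ denote convolution by $\mu$ on the integrable functions of integral zero. Galindo, Jord\'a and Rodr\'iguez-Arenas proved that the Ces\`aro means of $\lambda_1^0(\mu)$ tend to $0$ in norm exactly when $G$ is compact, $\mu$ is adapted and $1$ is isolated in the spectrum of $\mu$. They also proved that the spectral condition may be exchanged for quasi-compactness, or for the existence of a nonsingular convolution power.

We give a short, self-contained proof of these equivalences. The main step applies the maximum principle to the resolvent on finite-dimensional invariant subspaces. It leads directly from the spectral condition to a bound for the means, and needs no holomorphic functional calculus, multiplier theory or ergodic theorem. The same step covers measures that are not adapted.
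\end{abstract}

\maketitle

\section{Introduction}

The random walk with law $\mu$ on a locally compact group $G$ can be studied through the operator $\lambda_1(\mu)f=\mu\ast f$ on $L_1(G)$ and its restriction $\lambda_1^0(\mu)$ to the functions of integral zero. Ergodicity of the walk amounts to strong convergence to $0$ of the Ces\`aro means of $\lambda_1^0(\mu)$, see Rosenblatt \cite{rose81}. When they converge to $0$ in norm, $\mu$ is called \emph{uniformly ergodic}. Our subject is the following theorem of Galindo, Jord\'a and Rodr\'iguez-Arenas, whose terminology is recalled in Section \ref{sec:prel}.

\begin{theorem}[\cite{gjr}, see Corollary 3.3 and Theorem 5.10]\label{main}
For a probability measure $\mu$ on a locally compact group $G$, these three conditions are equivalent:
\begin{enumerate}
\item $\mu$ is uniformly ergodic.
\item $G$ is compact, $\mu$ is adapted and $1$ is isolated in $\sigma(\mu)$.
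\item $G$ is compact and $\mu$ is adapted and spread-out.
\end{enumerate}
\end{theorem}

The link between spread-out measures, quasi-compactness and uniform ergodicity is classical; see Brunel and Revuz \cite{brunrevuz}, \cite[Section 6.3]{revuz} and, for a recent account on the circle, Cohen and Lin \cite{cohlin}. The difficult part of the theorem is that the spectral condition suffices. This fails for general power bounded operators \cite[Remark 5.26]{gjr}. It was first obtained, for measures that commute with their adjoint, by Galindo and Jord\'a \cite[Theorem 4.10]{gj}.

The proof for arbitrary measures \cite[Theorem 5.5]{gjr} forms the Riesz projection at $1$ and represents it by a measure through Wendel's theorem. That measure is identified with the Haar measure by means of a lemma on multipliers, common eigenvectors of Fourier--Stieltjes transforms and the orthogonality relations. Runge's theorem then shows that $\mu$ is spread-out, and uniform ergodicity is reached through quasi-compactness and the Yosida--Kakutani theorem.

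In this paper all these steps are replaced by one estimate, Proposition \ref{key}. Put $T=\lambda_1^0(\mu)$. Under condition (2), the resolvent of $T$ is bounded by some $C$ on a small circle around $1$. On a finite-dimensional invariant subspace it has no singularity inside the circle, because $T$ has no nonzero fixed vector. The maximum principle gives the \emph{same} bound $C$ at the centre, whatever the subspace. These subspaces have dense union, so $\norm{f}_1\le C\norm{f-Tf}_1$ for every $f$ of integral zero, and the $n$-th Ces\`aro mean of $T$ has norm at most $2C/n$.

The operator-theoretic fact behind this estimate is known. Herrero \cite{herrero} proved that, if a family of invariant subspaces has dense span, every component of the spectrum meets the closure of the union of the spectra of the restrictions. We do not invoke that theorem, since the estimate we need is proved in a few lines. A related argument, which extends $(z-1)(zI-T)^{-1}$ holomorphically by testing against a separating family of functionals, is used for multiplication operators in \cite[Section 3.1]{gjr2}; see also \cite[Proposition 4.9]{gj}. Our contribution is the reduction of the spectral characterization to the finite-dimensional estimate. The arguments for the classical implications are standard, and are written out to make the proof complete.

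Section \ref{sec:prel} fixes the notation. Section \ref{sec:norm} shows that compactness and adaptedness are necessary. Section \ref{sec:spec} contains the estimate and the proof of all the equivalences of \cite[Theorem 5.10]{gjr}. It ends with the extensions to non-adapted measures and to convolution powers. Apart from basic facts about convolution and spectra, we use only the Peter--Weyl density theorem and the mean value property of holomorphic functions.

\section{Preliminaries}\label{sec:prel}

All Banach spaces are complex, and $\T$ is the unit circle.

\subsection{Ces\`aro means}
For an operator, or an element of a Banach algebra, we write $T_{[n]}=\frac1n(T+\dots+T^n)$.

\begin{definitions}
A bounded operator $T$ on a Banach space $X$ is called
\begin{itemize}
\item[(i)] \emph{uniformly mean ergodic} when $(T_{[n]})_n$ converges in norm;
\item[(ii)] \emph{quasi-compact} when $\norm{T^n-K}<1$ for some $n\ge1$ and some compact operator $K$ on $X$.
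\end{itemize}
\end{definitions}

If $\norm{T}\le 1$, then
\begin{equation}\label{tel}
\norm{(I-T)T_{[n]}}=\frac1n\norm{T-T^{n+1}}\le\frac2n .
\end{equation}
In particular, a limit $P$ of the means satisfies $TP=P$.

\subsection{Measures and convolution}
Let $G$ be a locally compact group with left Haar measure $\mg$, normalized when $G$ is compact. The measure algebra $M(G)$ has unit $\delta_e$ and contains $L_1(G)$ as an ideal. We write $\sigma(\nu)$ for the spectrum of $\nu$ in $M(G)$, and
\[
\lambda_1(\nu)f(s)=(\nu\ast f)(s)=\int f(x^{-1}s)\,d\nu(x),\qquad f\in L_1(G).
\]
The restriction of $\lambda_1(\nu)$ to $L_1^0(G)=\{f\in L_1(G):\int f\,d\mg=0\}$ is $\lambda_1^0(\nu)$.

We use freely the equality $\norm{\lambda_1(\nu)}=\norm{\nu}$. It holds because $\nu\ast u_\alpha\to\nu$ weak$^*$ for an approximate identity $(u_\alpha)$ of norm one. Since $\lambda_1^0$ and $\nu\mapsto\nu(G)$ are unital homomorphisms,
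\begin{equation}\label{incl}
\sigma(\lambda_1^0(\nu))\cup\{\nu(G)\}\subseteq\sigma(\nu).
\end{equation}
For compact $G$ we have $\nu\ast\mg=\mg\ast\nu=\nu(G)\mg$, and
\[
Qf=f-\mg\ast f=f-\int f\,d\mg
\]
defines a projection of $L_1(G)$ onto $L_1^0(G)$ with $\norm{Q}\le2$.

\subsection{Adapted measures}
For a probability measure $\mu$, let $H_\mu$ be the closed subgroup generated by its support.

\begin{definitions}
A probability measure $\mu\in M(G)$ is called
\begin{itemize}
\item[(i)] \emph{adapted} when $H_\mu=G$;
\item[(ii)] \emph{spread-out} when some convolution power $\mu^n$, $n\geq 1$, is not singular with respect to $\mg$;
\item[(iii)] \emph{uniformly ergodic} when $\norm{\lambda_1^0(\mu_{[n]})}\to0$;
\item[(iv)] \emph{uniformly completely mixing} when $\norm{\lambda_1^0(\mu^n)}\to0$.
\end{itemize}
\end{definitions}

Adaptedness will be used only through the next well-known fact. We recall its usual proof.

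\begin{lemma}\label{fix}
Let $\mu$ be an adapted probability measure on a locally compact group $G$. If $f\in L_1^0(G)$ and $\mu\ast f=f$, then $f=0$.
\end{lemma}

\begin{proof}
Let $u$ be continuous with compact support. Then $h=f\ast u$ is continuous, lies in $L_1^0(G)\cap L_2(G)$ and satisfies $\mu\ast h=h$. Hence
\[
\int\norm{\delta_x\ast h-h}_2^2\,d\mu(x)=2\norm{h}_2^2-2\operatorname{Re}\langle\mu\ast h,h\rangle=0 .
\]
The closed subgroup $\{x:\delta_x\ast h=h\}$ thus carries $\mu$, and so equals $G$. Therefore $h$ is constant, and $h=0$ because its integral is zero. Letting $u$ run through an approximate identity gives $f=0$.
\end{proof}

\subsection{Matrix coefficients}
Let $G$ be compact and let $\pi$ be a continuous finite-dimensional unitary representation of $G$, not necessarily irreducible. The linear span $E_\pi$ of its matrix coefficients is finite-dimensional. It is a two-sided ideal of $M(G)$, since $\pi_{ij}(xy)=\sum_k\pi_{ik}(x)\pi_{kj}(y)$.

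\begin{theorem}[Peter--Weyl, see Section 5.2 of \cite{folland}]\label{PW}
For a compact group $G$, the union of the spaces $E_\pi$ is dense in $L_p(G)$, $1\le p<\infty$.
\end{theorem}

Applying $Q$, we see that the spaces $E_\pi\cap L_1^0(G)=Q(E_\pi)$ have dense union in $L_1^0(G)$. Each of them is invariant under every $\lambda_1^0(\nu)$.

\section{Lower bounds for the norm of $\lambda_1^0(\nu)$}\label{sec:norm}

The necessity of compactness comes from comparing a measure with its translates. This idea, and the case $\eta=\delta_x$ of the next lemma, are taken from \cite[Section 3]{gjr}. In this section $G$ is any locally compact group.

\begin{lemma}\label{low}
If $\nu\in M(G)$ and $\eta\in M(G)$ is a probability measure, then
\[
\norm{\nu-\nu\ast\eta}\le2\norm{\lambda_1^0(\nu)}.
\]
\end{lemma}

\begin{proof}
For $f\in L_1(G)$ we have $(\nu-\nu\ast\eta)\ast f=\nu\ast(f-\eta\ast f)$, and $f-\eta\ast f$ is an element of $L_1^0(G)$ of norm at most $2\norm{f}_1$.
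\end{proof}

\begin{corollary}\label{nec}
If a probability measure $\mu\in M(G)$ is uniformly ergodic, then $G$ is compact and $\mu$ is adapted.
\end{corollary}

\begin{proof}
Choose $\nu=\mu_{[n]}$ with $\norm{\lambda_1^0(\nu)}<1/4$, and a compact set $A\subseteq H_\mu$ with $\nu(A)>3/4$. For every $x\in G$, Lemma \ref{low} gives $\nu(Ax^{-1})=(\nu\ast\delta_x)(A)>1/4$, so $Ax^{-1}$ meets $A$. Thus $G=A^{-1}A$, which is a compact subset of $H_\mu$.
\end{proof}

The second consequence is not needed for Theorem \ref{main}. It will serve for non-adapted measures.

\begin{corollary}\label{equiv}
If $\nu\in M(G)$ and $\nu(G)=0$, then $\norm{\nu}\le2\norm{\lambda_1^0(\nu)}$.
\end{corollary}

\begin{proof}
For compact $G$, take $\eta=\mg$ in Lemma \ref{low}. Otherwise, let $\rho\in M(G)$ have compact support $A$ and pick $x\notin A^{-1}A$. Then $\rho$ and $\rho\ast\delta_x$ have disjoint supports, and the lemma gives $\norm{\rho}\le\norm{\lambda_1^0(\rho)}$. By density this inequality holds on all of $M(G)$.
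\end{proof}

\section{Uniform ergodicity and the spectrum}\label{sec:spec}

\subsection{From a circle to its centre}
The following estimate is the main step of the paper.

\begin{proposition}\label{key}
Let $\mu$ be an adapted probability measure on a compact group $G$, and put $T=\lambda_1^0(\mu)$. Suppose that $r,C>0$ are such that
\begin{itemize}
\item[(a)] $T$ has no eigenvalue $z$ with $0<|z-1|\le r$;
\item[(b)] $\norm{f}_1\le C\norm{(zI-T)f}_1$ whenever $f\in L_1^0(G)$ and $|z-1|=r$.
\end{itemize}
Then $\norm{f}_1\le C\norm{(I-T)f}_1$ for every $f\in L_1^0(G)$.
\end{proposition}

\begin{proof}
By Theorem \ref{PW} and continuity, we may assume that $f$ lies in a finite-dimensional $T$-invariant subspace $V$ of $L_1^0(G)$. By (a) and Lemma \ref{fix}, $T|_V$ has no eigenvalue in the closed disc $|z-1|\le r$. The $V$-valued rational function
\[
F(z)=(zI-T|_V)^{-1}(I-T)f
\]
therefore has no pole in that disc. We have $F(1)=f$, while (b), applied to $F(z)$, gives $\norm{F(z)}_1\le C\norm{(I-T)f}_1$ on the boundary circle. By the mean value property,
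\[
\norm{f}_1=\Big\lVert\frac1{2\pi}\int_0^{2\pi}F(1+re^{it})\,dt\Big\rVert_1\le C\norm{(I-T)f}_1 .\qedhere
\]
\end{proof}

\subsection{The characterization for adapted measures}
Conditions (1)--(7) below are those of \cite[Theorem 5.10]{gjr}. We add the conclusion of Proposition \ref{key} as an eighth one. Together with Corollary \ref{nec}, this result proves Theorem \ref{main}.

\begin{theorem}\label{adapted}
For an adapted probability measure $\mu$ on a compact group $G$, the conditions below are equivalent:
\begin{enumerate}
\item $\mu$ is uniformly ergodic.
\item $\lambda_1(\mu)$ is uniformly mean ergodic.
\item $\mu$ is spread-out.
\item $\lambda_1(\mu)$ is quasi-compact.
\item $\lambda_1^0(\mu)$ is quasi-compact.
\item $1$ is isolated in $\sigma(\mu)$.
\item $\sigma(\lambda_1^0(\mu))$ does not accumulate at $1$.
\item There is $C>0$ with $\norm{f}_1\le C\norm{f-\mu\ast f}_1$ for all $f\in L_1^0(G)$.
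\end{enumerate}
\end{theorem}

\begin{proof}
Put $T=\lambda_1^0(\mu)$. We first prove the cycle that contains the spectral conditions.

\smallskip
(6)$\Rightarrow$(7). This follows from \eqref{incl}.

\smallskip
(7)$\Rightarrow$(8). Choose $r>0$ so that $zI-T$ is invertible for $0<|z-1|\le r$. The resolvent is continuous, hence bounded, on $|z-1|=r$, and Proposition \ref{key} applies.

\smallskip
(8)$\Rightarrow$(1). Apply (8) to $T_{[n]}f$ and use \eqref{tel}. This gives $\norm{T_{[n]}}\le2C/n$.

\smallskip
(1)$\Rightarrow$(2). Lemma \ref{low} with $\eta=\mg$ gives $\norm{\mu_{[n]}-\mg}\le2\norm{T_{[n]}}\to0$.

\smallskip
(2)$\Rightarrow$(6). Let $P=\lim_n\lambda_1(\mu_{[n]})$. If $f\in L_1^0(G)$, then $Pf\in L_1^0(G)$ and $\mu\ast Pf=Pf$, so $Pf=0$ by Lemma \ref{fix}. Since $P$ fixes the constants, $P=\lambda_1(\mg)$. Hence
\begin{equation}\label{close}
\norm{\mu_{[n]}-\mg}<1\quad\text{for some } n.
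\end{equation}
Put $\nu=\mu-\mg$. Then $\nu^k=\mu^k-\mg$ for $k\geq1$, so $\norm{\nu_{[n]}}<1$. It follows that $1\notin\sigma(\nu)$, for otherwise $1\in\sigma(\nu_{[n]})$. As $\mg$ is idempotent, its spectrum lies in $\{0,1\}$, and the identity $(z\delta_e-\nu)\ast(z\delta_e-\mg)=z(z\delta_e-\mu)$ yields
\begin{equation}\label{spec}
\sigma(\mu)\subseteq\sigma(\mu-\mg)\cup\{0,1\}.
\end{equation}
Since $\sigma(\nu)$ is closed and omits $1$, the point $1$ is isolated in $\sigma(\mu)$.

\smallskip
It remains to insert the classical conditions between (2) and (8).

\smallskip
(2)$\Rightarrow$(3). A singular probability measure is at distance $2$ from $\mg$. By \eqref{close}, the measures $\mu,\dots,\mu^n$ cannot all be singular.

\smallskip
(3)$\Rightarrow$(4). For some $n$, the singular part of $\mu^n$ has norm less than $1$. Approximating the absolutely continuous part by Theorem \ref{PW}, we find $\pi$ and $p\in E_\pi$ with $\norm{\mu^n-p\,\mg}<1$. The operator $\lambda_1(p\,\mg)$ takes its values in $E_\pi$, so it has finite rank.

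\smallskip
(4)$\Rightarrow$(5). Let $\norm{\lambda_1(\mu)^n-K}<1$ with $K$ compact. Every power of $\lambda_1(\mu)^n-K$ is again a power of $\lambda_1(\mu)$ minus a compact operator, so we may assume that this norm is less than $1/2$. Composing with $Q$ gives $\norm{T^n-QK|_{L_1^0(G)}}<1$.

\smallskip
(5)$\Rightarrow$(8). Write $T^n=K+R$ with $K$ compact and $\norm{R}<1$. If (8) fails, there are unit vectors $f_j\in L_1^0(G)$ with $(I-T)f_j\to0$, and then
\[
(I-R)f_j-Kf_j=(I-T^n)f_j\to0 .
\]
Along a subsequence $Kf_j$ converges, and so does $f_j$, because $I-R$ is invertible. The limit of $f_j$ is a unit vector fixed by $T$, contrary to Lemma \ref{fix}.
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item[(a)] The proof is quantitative. If $1$ is the only point of $\sigma(\mu)$ in the disc $|z-1|\le r$, it gives
\[
\norm{\mu_{[n]}-\mg}\le\frac4n\,\max_{|z-1|=r}\norm{(z\delta_e-\mu)^{-1}} .
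\]
\item[(b)] The proof of Proposition \ref{key} is unchanged in $L_p(G)$, $1<p<\infty$. Thus convolution by an adapted probability measure on a compact group is uniformly mean ergodic on $L_p(G)$ as soon as $1$ is isolated in its spectrum on that space. For abelian groups this is in \cite[Theorem 6.1]{gj}.
\end{itemize}
\end{remark}

\subsection{Measures that are not adapted}
We regard $M(H_\mu)$ as a closed unital subalgebra of $M(G)$, with the same norm, and write $\umu$ for $\mu$ as an element of $M(H_\mu)$. It is an adapted measure on $H_\mu$. Proposition \ref{key} asks only for lower bounds, and these pass from $M(G)$ to its subspace $L_1^0(H_\mu)$. This makes the comparison of approximate point spectra in \cite[Section 5.2]{gjr} unnecessary for the next result.

\begin{theorem}[Theorem 5.11 of \cite{gjr}]\label{general}
For a probability measure $\mu$ on a locally compact group $G$, the conditions below are equivalent:
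\begin{enumerate}
\item $\lambda_1(\mu)$ is uniformly mean ergodic.
\item $\lambda_1^0(\mu)$ is uniformly mean ergodic.
\item $\umu$ is uniformly ergodic.
\item $H_\mu$ is compact and $1$ is isolated in $\sigma(\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Corollary \ref{equiv}, on $G$ and on $H_\mu$, to the differences $\mu_{[n]}-\mu_{[k]}$. It shows that each of (1) and (2) is equivalent to the norm convergence of $(\mu_{[n]})_n$, and that (3) implies this convergence. Conversely, a norm limit $\eta$ of this sequence lies in $M(H_\mu)$ and satisfies $\umu\ast\eta=\eta$. By Lemma \ref{fix}, $\eta\ast f=0$ for all $f\in L_1^0(H_\mu)$, which gives (3).

If (3) holds, Theorem \ref{main} shows that $H_\mu$ is compact and that $1$ is isolated in $\sigma(\umu)$. Since $1\in\sigma(\mu)\subseteq\sigma(\umu)$, we obtain (4).

If (4) holds, choose $r>0$ so that $z\delta_e-\mu$ is invertible in $M(G)$ for $0<|z-1|\le r$. For such $z$ and for $f\in L_1^0(H_\mu)\subseteq M(G)$,
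\[
\norm{f}_1\le\norm{(z\delta_e-\mu)^{-1}}\,\norm{zf-\umu\ast f}_1 .
\]
The first factor on the right is bounded on $|z-1|=r$. So Proposition \ref{key} applies to $\umu$, and (3) follows from \eqref{tel}.
\end{proof}

\subsection{Convergence of the powers}
The spectral criterion of \cite{gjr} for uniform complete mixing also follows.

\begin{corollary}
Let $\mu$ be a probability measure on a locally compact group $G$.
\begin{itemize}
\item[(a)] Norm convergence of $(\lambda_1(\mu^n))_n$, norm convergence of $(\lambda_1^0(\mu^n))_n$ and uniform complete mixing of $\umu$ are equivalent.
\item[(b)] $\mu$ is uniformly completely mixing precisely when $G$ is compact, $\mu$ is adapted and spread-out, and $\sigma(\mu)\cap\T=\{1\}$.
\end{itemize}
\end{corollary}

\begin{proof}
A norm limit $\eta$ of $(\mu^n)_n$ satisfies $\mu\ast\eta=\eta$. Hence the first paragraph of the previous proof, with $\mu^n$ in place of $\mu_{[n]}$, proves (a).

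Both sides of (b) imply that $\mu$ is uniformly ergodic, so we assume this. By Theorem \ref{main}, $G$ is compact and $\mu$ is adapted and spread-out. Put $T=\lambda_1^0(\mu)$. Since $\norm{T_{[n]}}\to0$, we have $1\notin\sigma(T)$. If $\sigma(\mu)\cap\T=\{1\}$, then \eqref{incl} places $\sigma(T)$ in the open unit disc, and $\norm{T^n}\to0$. Conversely, if $\norm{T^n}\to0$, Lemma \ref{low} gives
\[
\norm{(\mu-\mg)^n}=\norm{\mu^n-\mg}\le2\norm{T^n}\to0 .
\]
So $\sigma(\mu-\mg)$ lies in the open unit disc, and \eqref{spec} shows that $\sigma(\mu)\cap\T=\{1\}$.
\end{proof}

\end{document}
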